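\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tnwa}{\textsf{2NWA}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\CC}{\mathcal C}

\title{Determinization over wave words:\\ optimal bounds and a treewidth dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Automata over nested words can be determinized, but this fails once words carry two matchings. Fratani, Maurras and Reynier recovered determinization for $2$-wave words and conjectured that it extends to $k$-wave words. We prove this for every $k$, with an optimal bound: for an automaton with $n$ linear states, $(1+o(1))\,2^{n^{2k}}$ linear states suffice and $2^{n^{2k}}$ can be necessary. We then allow waves of arbitrary length. Automata can be determinized over a class of wave structures if and only if that class has bounded treewidth. The same condition characterizes closure under complementation and equivalence with monadic second-order logic. For treewidth $t$ the cost is $2^{n^{\Theta(t)}}$ states.
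\end{abstract}

\section{Introduction}

A nested word is a word together with a non-crossing matching of its positions. Automata over nested words can be determinized, and their Boolean closure and their equivalence with monadic second-order logic (MSO) follow from this~\cite{AM09}. With two matchings, both determinization~\cite{LMP07} and complementation~\cite{Bol08} fail.

Several restrictions on the matchings have therefore been studied. Bounding the number of phases makes emptiness decidable but does not restore determinization~\cite{LMP07}. Bounding the scope does restore it~\cite{LNP16}. Bounded treewidth explains most of the known decidability results~\cite{MP11}, and it ties these models to multiple context-free grammars~\cite{ABSSZ25}. It does not imply determinization, since it holds for bounded phases.

The closest work to ours is that of Fratani, Maurras and Reynier~\cite{FMR22}. Motivated by indexed languages, they consider words whose arches form cycles of a particular shape, called \emph{waves}. They determinize $2$-nested word automata (\tnwa) when every wave has two top arches. Their construction uses sets of quintuples of states, hence about $2^{n^5}$ states for an $n$-state automaton in their normal form. They conjecture that determinization holds for waves with $k$ top arches, and they note that it fails on the class of all wave words. To our knowledge, the cases $k\ge3$ have remained open.

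In this paper we prove the conjecture and find the exact boundary between these positive and negative results.
\begin{itemize}
\item Over $k$-wave words, $\sum_{d=1}^k2^{n^{2d}}$ linear states suffice and $2^{n^{2k}}$ can be necessary (Theorem~\ref{thm:k}). For $k=2$ this lowers the exponent to $n^4$ and needs no normal form.
\item Over all wave words of treewidth at most $t$, whatever the lengths of their waves, $2^{n^{O(t)}}$ states suffice (Theorem~\ref{thm:tw}). This is optimal up to the constant in $O(t)$.
\item One fixed automaton cannot be complemented over any class of unbounded treewidth (Theorem~\ref{thm:neg}).
\end{itemize}

The first construction extends the summaries of~\cite{AM09,FMR22} to tuples of intervals, in the manner of well-nested multiple context-free grammars. Sorokin~\cite{Sor14} related those grammars to two-stack automata. The second construction maintains a decomposition of the prefix read so far, spread over the pending arches. It uses well-linked sets as in Korhonen's dynamic treewidth algorithm~\cite{Kor25}, and an invariant reminiscent of linked tree decompositions~\cite{Tho90}. The negative result is a fooling-set argument of the kind used for picture languages~\cite{KM01} and locally checkable proofs~\cite{GS16}.

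Sections~\ref{sec:words} and~\ref{sec:aut} introduce waves and automata. Sections~\ref{sec:k} and~\ref{sec:tw} give the two constructions, and Section~\ref{sec:neg} the negative result. Section~\ref{sec:logic} combines them into the characterization.

\section{Words and matchings}\label{sec:words}

\paragraph{2-nested words.}
We write $[N]=\{1,\dots,N\}$ and $(y,z]=\{y+1,\dots,z\}$. A \emph{matching} on $[N]$ is a set of pairs $(i,j)$ with $i<j$, called \emph{arches}, such that no position is in two arches and no two arches cross ($i<i'<j<j'$). Here $i$ is a \emph{call} and $j$ a \emph{return}. A \emph{structure} is a pair $(M_1,M_2)$ of matchings on some $[N]$. A \emph{2-nested word} is a structure whose positions carry letters of a finite alphabet $\Sigma$. A set of positions is \emph{without pending arch} (wpa) if no arch has exactly one end in it.

\emph{Time} $x\in\{0,\dots,N\}$ is the moment at which the first $x$ positions have been read. An arch $(i,j)$ is \emph{pending} at time $x$ if $i\le x<j$.

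\paragraph{Waves and wave words.}
\begin{definition}
A \emph{wave} of length $j\ge1$ is a sequence of positions $i_1<\dots<i_{2j}$ with \emph{top arches} $(i_{2a-1},i_{2a})\in M_1$ for $a\le j$, \emph{bottom arches} $(i_{2a},i_{2a+1})\in M_2$ for $a<j$, and a \emph{support arch} $(i_1,i_{2j})\in M_2$. In a \emph{wave structure}, every arch belongs to a wave. A \emph{wave word} is a 2-nested word on a wave structure. It is a \emph{$k$-wave word} if all its waves have length at most $k$.
\end{definition}

Our lower bound for $k$-wave words uses only waves of length exactly $k$, so Theorem~\ref{thm:k} also holds under that convention.

Distinct waves are disjoint, and a position outside all waves is \emph{internal}. We say that $i_1$ \emph{creates} the wave and $i_{2j}$ \emph{closes} it. For $a<j$, position $i_{2a}$ \emph{suspends} it and $i_{2a+1}$ \emph{resumes} it. These are the call-call, return-return, return-call and call-return positions respectively.

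At a given time, a wave is \emph{live} if its support arch is pending, \emph{open} if one of its top arches is pending, and \emph{suspended} if one of its bottom arches is pending. Let $\In(V)$ be the set of positions strictly under a top arch of $V$. It is convenient to add a fictitious wave $\bot$, created at position $0$ and always open, with the single top arch $(0,N+1)$. We do not count it as live. Ancestors and descendants below are strict, and \emph{younger} means created later.

\begin{lemma}\label{lem:tree}
The waves of a wave structure form a tree with root $\bot$ that has the following properties.
\begin{enumerate}
\item $U$ is a descendant of $V$ iff some position of $U$ is in $\In(V)$, iff all of them are.
\item At each time, the open waves are one wave, called \emph{current}, and its ancestors. Creating or resuming $U$ changes the current wave from the parent of $U$ to $U$. Suspending or closing $U$ does the reverse.
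\item A wave that is live (resp.\ suspended) when $U$ is created remains so until $U$ is closed.
\item The siblings of $U$ that are live at its creation are suspended until $U$ is closed. No younger sibling of $U$ is live at a position of $U$, or while $U$ is open. All descendants of $U$ are closed before $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\ne V$. Two consecutive positions of $U$ are joined by an arch of $M_1$ or $M_2$, and that matching pairs up the positions of $V$ lying between them. So $V$ has an even number of positions there. Hence $V$ is open at all positions of $U$ or at none. In the first case each top arch of $U$ lies under a top arch of $V$, and we declare $U$ a descendant of $V$. This is a strict partial order. The top arches pending at any one time are nested, so the open waves form a chain, and in particular so do the ancestors of a wave. This gives the tree, and items 1 and 2.

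For item 3, the support arch of $U$ is nested in every $M_2$-arch pending at its creation. For item 4, when a wave is created its parent is current, so its live siblings are suspended. By item 3 they remain suspended until it is closed. Applying this to $U$, and to a younger sibling of $U$, gives the first two claims. The last follows from item 3, as $U$ is live when a descendant is created.
\end{proof}

\paragraph{Treewidth.}
The \emph{graph} of a structure is the multigraph on $[N]$ whose edges are the arches and the \emph{linear edges} $(x,x+1)$. It is planar and has degree at most $4$. The treewidth of a structure or word is that of its graph. We use two standard facts about a tree decomposition~\cite{CFK15}. First, for any nonnegative vertex weights, some bag leaves only components of at most half the total weight when removed. Second, if a family of connected vertex sets is pairwise intersecting, then some bag meets all of them.

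\begin{lemma}\label{lem:bal}
Consider a multigraph of degree at most $4$ and treewidth at most $t$, with nonnegative vertex weights of sum $w$, each at most $w/2$. Its vertices can be split into two sets, each of weight between $w/3$ and $2w/3$, that are joined by at most $4(t+1)$ edges.
\end{lemma}

\begin{proof}
Take a bag $S$ as in the first fact. The vertices of $S$ and the components left by removing $S$ are pieces of weight at most $w/2$. Form one side from a single piece of weight at least $w/3$ if there is one, and otherwise by adding pieces until the weight reaches $w/3$. Every edge between the two sides meets $S$.
\end{proof}

\section{2-Nested Word Automata}\label{sec:aut}

We use the model of~\cite{FMR22}. A \tnwa{} $A=(Q,Q_0,Q_f,P,\Sigma,\Delta)$ has a finite set $Q$ of \emph{linear} states, initial and final states $Q_0,Q_f\subseteq Q$, and a finite set $P$ of \emph{hierarchical} states. A run assigns a state $\ell_x\in Q$ to each time $x$ and a state of $P$ to each arch. The \emph{type} of a position says, for each matching, whether it is a call, a return or neither. For each type, $\Delta$ contains a transition relation. At position $x$, this relation must link $\ell_{x-1}$, the letter and the states of the arches ending at $x$ to $\ell_x$ and the states of the arches starting at $x$. The run is accepting if $\ell_0\in Q_0$ and $\ell_N\in Q_f$.

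The automaton is \emph{deterministic} if it has one initial state and its transition relations are total functions. When building such an automaton, we specify only the transitions used on the words under consideration and choose the others arbitrarily. Two automata are \emph{equivalent over} a class of structures if they accept the same words on these structures.

\section{Determinization of 2NWA over $k$-wave words}\label{sec:k}

\begin{theorem}\label{thm:k}
Let $k\ge1$ and $n\ge2$.
\begin{enumerate}
\item Every \tnwa{} with $n$ linear states is equivalent over $k$-wave words to a deterministic \tnwa{} with $\sum_{d=1}^k2^{n^{2d}}$ linear states and $2^{O(n^{2k})}|\Sigma|^{2k}$ hierarchical states. The implied constant is absolute.
\item There is a \tnwa{} with $n$ linear and $4k\lceil\log_2n\rceil$ hierarchical states such that every deterministic \tnwa{} equivalent to it over $k$-wave words has at least $2^{n^{2k}}$ linear states.
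\end{enumerate}
\end{theorem}

\paragraph{Introduction to the construction.}
We never guess the states on the arches of a live wave. Instead, the wave carries its own letters, together with summaries of what its parent has seen during its suspensions. All of this is evaluated when the wave is closed. The linear state summarizes only a part of the interior of the current wave, which consists of at most $k$ intervals.

\paragraph{Construction.}
A \emph{relation of dimension $d$} is a subset of $(Q\times Q)^d$, tagged with $d$. Let $B$ be a list of intervals $(y_1,z_1],\dots,(y_d,z_d]$, possibly empty ones, with $y_a\le z_a<y_{a+1}$ and with wpa union. A \emph{run on $B$} assigns states to the times in each $[y_a,z_a]$ and to the arches inside $B$, respecting $\Delta$ at each position of $B$. The \emph{summary} $\sem B$ is the relation consisting of the lists $(\ell_{y_1},\ell_{z_1})\cdots(\ell_{y_d},\ell_{z_d})$ of all such runs.

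Let $\Id=\{(q,q)\mid q\in Q\}$, and let $\Delta_\alpha\subseteq Q\times Q$ be the set of internal transitions on the letter $\alpha$. The associative product
\[
S\cdot S'=\{v\,(p,r)\,v'\mid \exists q:\ v\,(p,q)\in S,\ (q,r)\,v'\in S'\}
\]
joins the last interval of one list to the first interval of another.

Given a word $u=\alpha_1\cdots\alpha_{2j}$, a relation $S$ of dimension $j$ and a list of relations $\mathbf G=(G_1,\dots,G_{j-1})$, let
\[
\mathrm{close}(u,S,\mathbf G)=\bigcup\ \{(p_1,p_1')\}\cdot G_1\cdot\{(p_2,p_2')\}\cdots G_{j-1}\cdot\{(p_j,p_j')\}.
\]
The union ranges over the lists $(p_a,p'_a)_{a\le j}$ for which there exist $(q_a,q_a')_{a\le j}\in S$ and an assignment of hierarchical states to the arches of a wave of length $j$ with the following property. For each $a$, under this assignment, $A$ can go from $p_a$ to $q_a$ on $\alpha_{2a-1}$ at position $2a-1$ of the wave, and from $q_a'$ to $p_a'$ on $\alpha_{2a}$ at position $2a$ of the wave.

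The linear states of the deterministic automaton $A'$ are the relations of dimensions $1,\dots,k$. The initial state is $\Id$. The final states are the relations of dimension $1$ that meet $Q_0\times Q_f$. In state $S$, on letter $\alpha$, the transitions are:
\[
\begin{array}{l|l|l|l}
\text{position}&\text{arches read}&\text{new state}&\text{arches written}\\\hline
\text{internal}&&S\cdot\Delta_\alpha&\\
\text{creation}&&\Id&\text{top }(\alpha,\varepsilon),\ \text{support }S\\
\text{suspension}&\text{top }(u,\mathbf G)&\Id&\text{bottom }(u\alpha,\mathbf G,S)\\
\text{resumption}&\text{bottom }(u,\mathbf G,S')&S'\times\Id&\text{top }(u\alpha,\mathbf GS)\\
\text{closing}&\text{top }(u,\mathbf G),\ \text{support }S'&S'\cdot\mathrm{close}(u\alpha,S,\mathbf G)&
\end{array}
\]
Here $\varepsilon$ is the empty list, and $\mathbf GS$ is $\mathbf G$ with $S$ appended. We keep only the hierarchical states in which $|u|<2k$, the list $\mathbf G$ has fewer than $k$ entries, and
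\begin{equation}\label{eq:dim}
\textstyle\sum_a(\dim G_a-1)\le k-1 .
\end{equation}

\paragraph{Proof of correctness.}
Fix a $k$-wave word. If $W$ is open at times $y\le z$, let $W[y,z]$ be the list with one interval $(\max(y,i),\min(z,i'-1)]$ for each top arch $(i,i')$ of $W$ that is pending at some time in $[y,z]$. It has at most $k$ intervals.

Let $W$ be current at time $x$. If $W$ has a live child, let $\sigma(x)$ be the position at which its youngest live child was last suspended. Otherwise let $\sigma(x)$ be the position that creates $W$. Put $B_x=W[\sigma(x),x]$.

\begin{lemma}\label{lem:inv}
At every time $x$, the list $B_x$ is wpa and the linear state of $A'$ is $\sem{B_x}$.
\end{lemma}

\begin{proof}
We use induction on $x$, the case $x=0$ being immediate. If $x$ is internal, it extends the last interval of $B_{x-1}$. If $x$ creates or suspends a wave, then $\sigma(x)=x$ by Lemma~\ref{lem:tree}(4), so $B_x$ is a single empty interval.

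Suppose that $x$ resumes $U$, last suspended at $y$. No descendant of $U$ has a position in $[y,x]$, so $\sigma(x)=\sigma(y-1)$. Thus $B_x$ is $B_{y-1}$ followed by an empty interval, and $\sem{B_{y-1}}$ is the relation $S'$ on the bottom arch. Moreover, the parent $W$ of $U$ is current at time $x-1$, and $U$ is its youngest live child. So the relation appended to $\mathbf G$ is the summary of $W[y,x-1]$. Its dimension exceeds $1$ by the number of bottom arches of $W$ between $y$ and $x$. As $W$ has at most $k-1$ bottom arches, \eqref{eq:dim} is preserved.

Suppose that $x$ closes the wave $U=(i_1,\dots,i_{2j})$, with parent $W$. By Lemma~\ref{lem:tree}(4), $U$ has no live child at time $x-1$, so $B_{x-1}$ lists the interiors of all top arches of $U$. By the same item, the live children of $W$ at time $x$ are those at time $i_1-1$, and they have stayed suspended in between. So $\sigma(x)=\sigma(i_1-1)$. Therefore $B_x$ consists of
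\[
B_{i_1-1},\quad [i_1,i_2],\quad W[i_2,i_3-1],\quad [i_3,i_4],\quad\dots,\quad [i_{2j-1},i_{2j}],
\]
where the last interval of each term is joined to the first interval of the next.

Its positions are partitioned into the wave $U$ and the lists $B_{i_1-1}$, $B_{x-1}$ and $W[i_{2a},i_{2a+1}-1]$ for $a<j$. All of these are wpa, hence so is $B_x$. Runs on these parts share no arch, so they combine exactly when their linear states agree at the junctions. By induction, the summaries of the lists are $S'$, $S$ and the $G_a$ respectively. Hence $\sem{B_x}=S'\cdot\mathrm{close}(u\alpha,S,\mathbf G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}(1)]
Since $B_N=(0,N]$, the automaton $A'$ accepts iff $A$ does. The number of linear states is as claimed. There are $2^{O(k)}$ choices for the dimensions in $\mathbf G$. By \eqref{eq:dim} and convexity, $\sum_an^{2\dim G_a}\le n^{2k}+kn^2\le2n^{2k}$. This gives the bound on hierarchical states.
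\end{proof}

\begin{remark}
Instead of a letter, $A'$ can store the set of transitions that the letter allows at its position. So $|\Sigma|$ can be replaced by $2^{n^2|P|^2}$. For $k\ge2$ and $|P|\le n$, the total number of states is then $2^{O(n^{2k})}$ for every alphabet.
\end{remark}

\paragraph{Optimality.}
\begin{proof}[Proof of Theorem~\ref{thm:k}(2)]
Let $Q=[n]$ and $m=2n^{2k}$. We consider words $u_1\#u_2\#\cdots\#u_{2k}$ in which each block $u_i$ has length $m$ and the symbols $\#$ are internal. For $r\in[m]$, the $r$-th wave takes the $r$-th position of each odd block and the $r$-th position from the end of each even block. This is a wave structure with $m$ nested waves of length $k$. For $i<2k$, the block $u_i$ repeats the letter $i$. The letters of $u_{2k}$ are taken from $Q^{2k}\cup\{\top\}$.

All states of $A$ are initial and final. The linear state may change freely on $\#$ and is unchanged on other letters. A run thus chooses a tuple $z\in Q^{2k}$, with one state per block. Each wave guesses a triple $(i,b,\beta)$, carries it on all its arches, and checks in block $i$ that bit $b$ of $z_i$ is $\beta$. If its last letter is a tuple $f$, it also checks that bit $b$ of $f_i$ is not $\beta$. So $A$ accepts iff some tuple $z$ does not occur in $u_{2k}$.

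For $X\subseteq Q^{2k}$, let $v_X$ list the elements of $X$, padded with $\top$ to length $m/2$. The word with $u_{2k}=v_Xv_Y$ is accepted iff $X\cup Y\ne Q^{2k}$. No arch starts in the last block. So the run of a deterministic automaton on $v_Y$ depends on $X$ only through the linear state reached after $v_X$. If $X'\not\subseteq X$, then $Y=Q^{2k}\setminus X'$ leads to acceptance after $v_X$ and to rejection after $v_{X'}$. Hence the $2^{n^{2k}}$ sets $X$ yield distinct states.
\end{proof}

\section{Determinization over wave words of bounded treewidth}\label{sec:tw}

Bounded treewidth does not bound the lengths of waves: a structure with a single wave has treewidth at most $2$.

\begin{theorem}\label{thm:tw}
Let $t\ge1$ and $n\ge2$. Every \tnwa{} with $|Q|,|P|\le n$ is equivalent, over all wave words of treewidth at most $t$, to a deterministic \tnwa{} with $2^{n^{O(t)}}$ linear and hierarchical states.
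\end{theorem}

The words in the proof of Theorem~\ref{thm:k}(2) have treewidth less than $4k$. Indeed, take a path of bags each holding two consecutive waves, and attach a bag of size $3$ for each $\#$. So $2^{n^{\Omega(t)}}$ states are necessary for $t\ge3$ and large $n$.

\paragraph{Introduction to the construction.}
The automaton groups the positions read so far into clusters with small boundary, and remembers a summary of each cluster. It shares the clusters between its linear state and the pending arches of the live waves. At each position it merges two shares and splits them again along a minimum cut. We must show that a small cut exists, that it can be found from these two shares alone, and that each share can be kept small.

Fix a wave word of treewidth at most $t$, and put $c=4t+6$.

\paragraph{Prefix graphs.}
The multigraph $H_x$ has vertices $0,\dots,x$ and some \emph{terminals} of degree $1$. Its edges are:
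\begin{itemize}
\item the edges $(y-1,y)$ for $y\in[x]$, and an edge from $x$ to a terminal $\tau$;
\item the top and bottom arches with both ends in $[x]$;
\item for each live wave $U$, its pending top or bottom arch, now ending at a terminal $\tau_U$.
\end{itemize}
Support arches are omitted. To compensate, each remaining arch takes a value in $P\times P$, made of its own state and the state of the support arch of its wave. The other edges take values in $Q$.

Each position constrains the values of its incident edges. They must form a transition of $A$, with the second component copied at suspensions and resumptions, and used as the state of the support arch at creations and closings. Vertex $0$ requires a value in $Q_0$. Thus $A$ accepts iff the constraints of $H_N$ have a solution in which the edge of $\tau$ has a value in $Q_f$.

For a set $X$ of vertices, its \emph{boundary} is the set of edges with exactly one end in $X$, and $\lambda(X)$ is the size of the boundary. We write $\overline X$ for the complement of $X$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. The function $\lambda$ is symmetric and submodular.

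If $X$ contains no terminal, its \emph{summary} is the set of valuations of its boundary that extend to a solution of the constraints at the vertices of $X$. The summary of a disjoint union is obtained from those of its parts by join and projection. Neither $\lambda(X)$ nor the summary of $X$ changes as $x$ grows.

\begin{lemma}\label{lem:cut}
Let $W$ be current at time $x$. In $H_x$, the terminals of the live descendants of $W$ can be separated from the terminals of the other live waves by removing at most $c-1$ edges.
\end{lemma}

\begin{proof}
We may assume $W\ne\bot$. Let $W_0=W$, let $W_1,\dots,W_d$ be its successive ancestors other than $\bot$, and let $s$ be the position that creates $W$. If the claim fails, Menger's theorem gives $4t+6$ edge-disjoint paths from the first set of terminals to the second. The first position on each path lies in $\In(W)$, and is therefore greater than $s$.

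By Lemma~\ref{lem:tree}(3), the waves suspended at time $s-1$ have no position in $[s,x]$. So the only edges from $[0,s-1]$ to $[s,x]$ are $(s-1,s)$ and top arches of $W_1,\dots,W_d$ pending at time $s-1$.

Now let $V$ be a live wave that is neither a descendant of $W$ nor one of the $W_i$. Then $V$ was created before $s$. Otherwise $W$ would have been suspended at the creation of $V$, and would still be suspended at time $x$. So $V$ is suspended at time $s-1$, and the neighbour of $\tau_V$ is smaller than $s$.

It follows that each path uses the edge $(s-1,s)$, or an arch of some $W_i$ that is pending at time $s-1$ or $x$. There are at most two such arches for each $i$. Discard the at most $2t+3$ paths that use $(s-1,s)$ or such an arch of $W_0,\dots,W_t$. At least $2t+3$ paths remain, and each contains a position of some $W_i$ with $i\ge t+1$.

By Lemma~\ref{lem:tree}(1), an edge from a position in $\In(W_j)$ to a position outside it ends on $W_j$. Each remaining path therefore meets all of $W_0,\dots,W_{t+1}$. Consider the unions of one remaining path, without its terminals, and one of these $t+2$ waves. In the graph of the word, these unions are connected and pairwise intersecting. So some bag of size at most $t+1$ meets them all. But this bag misses one of the $t+2$ waves. It also misses one of the $2t+3$ paths, since a vertex of degree at most $4$ lies on at most two of them. This is a contradiction.
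\end{proof}

\paragraph{Clusters.}
A set $X\subseteq\{0,\dots,x\}$ is \emph{well-linked} if it has no partition $X_1\sqcup X_2$ with $\lambda(X_1),\lambda(X_2)<\lambda(X)$. Singletons are well-linked. The next lemma is an edge-cut version of facts used in~\cite{Kor25}.

\begin{lemma}\label{lem:wl}
\begin{enumerate}
\item If $X$ is well-linked, then $\lambda(X)\le12(t+1)$.
\item Let $X=X_1\sqcup X_2$ be well-linked. There is $i\in\{1,2\}$ such that, in every cut that splits $X$ into $X_1$ and $X_2$, moving $X_i$ to the other side does not increase the size of the cut.
\item Let $X$ be a disjoint union of well-linked sets. These can be merged into at most $2^{\lambda(X)}$ well-linked sets, by a procedure that only needs to know their boundaries.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $\lambda(X)>12(t+1)$. Weight each vertex of $X$ by its number of boundary edges, and apply Lemma~\ref{lem:bal} to the subgraph induced by $X$. The pendant vertex $0$ does not raise the treewidth above $t$. Both parts have boundary of size at most $\frac23\lambda(X)+4(t+1)<\lambda(X)$, a contradiction.

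(2) Say $\lambda(X_1)\ge\lambda(X)$, that is, $e(X_1,X_2)\ge e(X_2,\overline X)$. Moving $X_2$ removes $e(X_1,X_2)$ edges from the cut and adds at most $e(X_2,\overline X)$.

(3) If $X$ splits into two unions of the given sets, both with smaller boundary than $X$, recurse on the two parts. This yields at most $2\cdot2^{\lambda(X)-1}$ sets. Otherwise $X$ is itself well-linked. Indeed, suppose that $X=Y_1\sqcup Y_2$ with $\lambda(Y_1),\lambda(Y_2)<\lambda(X)$. By (2), each given set split by this partition can be moved entirely into $Y_1$ or into $Y_2$, increasing neither $\lambda(Y_1)$ nor $\lambda(Y_2)$. This produces a split of the excluded kind.
\end{proof}

\paragraph{Construction.}
For a wave $U$, let $\up(U)$ be its parent, $\old(U)$ its youngest live sibling created before it, and $\down(U)$ its youngest live child. We define a rooted tree $T_x$ whose nodes are a root, called the \emph{head}, and the waves live at time $x$. To distinguish it from the tree of waves, we speak of \emph{successors} in $T_x$.
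\begin{itemize}
\item The successors of the head are the current wave $W$ and $\down(W)$.
\item The successors of an open wave $U$ are $\up(U)$ and $\old(U)$.
\item The successors of a suspended wave $U$ are $\old(U)$ and $\down(U)$.
\end{itemize}
A successor that does not exist, or equals $\bot$, is omitted. By Lemma~\ref{lem:tree}, every live wave occurs exactly once.

An internal position does not change this tree. Let $x$ be a position of $U$, and let $T_\up,T_\old,T_\down$ be the possibly empty subtrees rooted at $\up(U),\old(U),\down(U)$. By Lemma~\ref{lem:tree}(2,4), they are the same at times $x-1$ and $x$, and at both times the rest of the tree is as follows:
\[
\begin{array}{l|l|l}
\text{status of }U&\text{below the head}&\text{below }U\\\hline
\text{not live}&T_\up,\ T_\old&\\
\text{open}&U,\ T_\down&T_\up,\ T_\old\\
\text{suspended}&T_\up,\ U&T_\old,\ T_\down
\end{array}
\]
At a creation or a closing, $T_\down$ is empty.

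At time $x$ we maintain a partition of $\{0,\dots,x\}$ into well-linked sets, called \emph{clusters}, and we place each cluster at a node of $T_x$. We place $\tau$ at the head and $\tau_U$ at $U$. For a live wave $U$, let $Z_U$ be the set of vertices of $H_x$ placed in the subtree rooted at $U$. The boundary of $Z_U$ is the \emph{bond} of $U$. The invariants are:
\begin{enumerate}
\item[(I1)] $\lambda(Z_U)\le c$ for every live $U$;
\item[(I2)] $\lambda(Y)\ge\lambda(Z_U)$ for every $Y\subseteq Z_U$ that contains all terminals of $Z_U$;
\item[(I3)] each node holds at most $2^{3c+1}$ clusters.
\end{enumerate}

From now on we ignore the edges inside a cluster. An edge is \emph{visible} at a node if that node lies on the path of $T_x$ between the places of its two ends. Such an edge is incident with a cluster or terminal placed at the node, or belongs to the bond of the node or of a successor. The \emph{record} of a node numbers its visible edges by an initial segment of the integers and uses these numbers to list:
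\begin{itemize}
\item the boundary and the summary of each of its clusters;
\item the edge of its terminal;
\item its own bond and those of its successors, each as an ordered list marked with its role.
\end{itemize}
Each bond occurs in two records, and we keep it in the same order in both. An edge visible at two adjacent nodes belongs to the bond between them. So the records of adjacent nodes can be glued along that list.

The linear state of the deterministic automaton is the record of the head. The pending top or bottom arch of a live wave carries the record of that wave. Support arches carry a dummy state. Initially the head holds the cluster $\{0\}$. At a position $x$ of a wave $U$, the automaton performs four steps.
\begin{enumerate}
\item It glues the record of the head to that of $U$, unless $x$ creates $U$. This yields the graph obtained from $H_{x-1}$ by contracting each cluster at these nodes, and by contracting the set of vertices placed in each nonempty one of $T_\up,T_\old,T_\down$.
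\item It replaces $\tau$, and $\tau_U$ if present, by the new cluster $\{x\}$, whose summary is the constraint at $x$. It attaches a new terminal $\tau$ to $x$, and a new terminal $\tau_U$ unless $x$ closes $U$. The result is a contraction $K$ of $H_x$.
\item If $x$ closes $U$, it places all clusters of $K$ at the head. Otherwise it chooses a set $Z$ of vertices of $K$ with minimum boundary, subject to two conditions: $Z$ contains $\tau_U$ and the two subtrees that lie below $U$ at time $x$, and $Z$ contains neither $\tau$ nor the third subtree. The clusters in $Z$ are placed at $U$ and the others at the head.
\item It merges the clusters at the head, and separately those at $U$, by Lemma~\ref{lem:wl}(3). It computes their summaries and writes the new records, keeping the order of the bonds of the three subtrees.
\end{enumerate}
At an internal position, it only replaces $\tau$ by the cluster $\{x\}$ with a new terminal $\tau$, and merges the clusters at the head. All choices follow fixed rules that depend only on the records, the type and the letter.

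\paragraph{Proof of correctness.}
\begin{lemma}
Each transition preserves (I1)--(I3) and leaves every record correct.
\end{lemma}

\begin{proof}
Let $V$ be a live wave that does not contain $x$. The transition does not change the subtree rooted at $V$, the clusters placed in it, or the edges incident with $Z_V$. So (I1), (I2), (I3) and the record remain valid for $V$.

Suppose that $x$ belongs to $U$ and does not close it. Call a set of vertices of $H_x$ \emph{admissible} if its terminals are exactly those required of $Z$ in step 3. If $U$ is suspended at time $x$, these are the terminals of the live descendants of the current wave. If $U$ is open, they are the terminals of all the other live waves, that is, of those that are not descendants of the current wave. In both cases Lemma~\ref{lem:cut} gives an admissible set with boundary of size at most $c$, one edge being added if needed to exclude $\tau$.

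We claim that some admissible set of minimum boundary is a union of vertices of $K$. Let $Y$ be any admissible set of minimum boundary, and let $V$ be the root of one of the three subtrees. The terminals of $Z_V$ lie all in $Y$ or all in $\overline Y$. In the first case, submodularity and (I2) give
\[
\lambda(Y\cup Z_V)\le\lambda(Y)+\lambda(Z_V)-\lambda(Y\cap Z_V)\le\lambda(Y),
\]
so we may replace $Y$ by $Y\cup Z_V$. In the second case we do the same to $\overline Y$. Next, by Lemma~\ref{lem:wl}(2), each cluster of $K$ can be moved entirely to one side. All the sets treated are pairwise disjoint, so no move undoes an earlier one. This proves the claim.

The set $Z_U$ chosen in step 3 therefore has minimum boundary among all admissible sets. This gives both (I1) and (I2) for $U$.

Finally, let $X$ be the union of the clusters at the head, or of those at $U$. An edge leaving $X$ goes to the terminal of that node or belongs to one of at most three bonds. So $\lambda(X)\le3c+1$, and Lemma~\ref{lem:wl}(3) gives (I3). The new records are correct by construction.
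\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
At time $N$ no wave is live, so all clusters are at the head. Its record determines the summary of $\{0,\dots,N\}$, a subset of $Q$. We accept if this subset meets $Q_f$.

By (I1), (I3) and Lemma~\ref{lem:wl}(1), a record has $2^{O(t)}$ clusters and edges, and each summary takes at most $n^{24(t+1)}$ bits. A record thus takes $n^{O(t)}$ bits, and we take as states all records within these bounds.
\end{proof}

\section{Classes of unbounded treewidth}\label{sec:neg}

The following theorem applies to arbitrary structures, not only to wave structures.

\begin{theorem}\label{thm:neg}
There is a \tnwa{} $A_*$ such that, for every class $\CC$ of structures of unbounded treewidth, no \tnwa{} accepts, among the words on structures of $\CC$, exactly those rejected by $A_*$.
\end{theorem}

We use the theorem of Robertson, Seymour and Thomas~\cite{RST94} that a planar graph with no $g\times g$ grid minor has treewidth at most $6g-5$.

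\begin{proof}
\emph{The automaton.} Let $D=\{0,1,2\}$ and $Q=P=D^2$, with all states initial and final. A letter consists of a relation $\rho\subseteq D^2$ and a subset of $\{1,2\}$ for each of the three kinds of incoming edge (linear, $M_1$, $M_2$). At each position, $A_*$ picks a pair in $\rho$. It checks that the pair agrees with the state of each incoming edge on the listed coordinates, and sends the pair along all outgoing edges.

\emph{Encoding constraints.} Suppose that a \tnwa{} $B$, with at most $n$ states of each kind, complements $A_*$ over $\CC$. Take a structure of $\CC$ with large treewidth $t$, and put $m=\lfloor t/24\rfloor$ and $g=4m$. Its graph has a $g\times g$ grid minor. Let $R_a$ and $C_b$ be the unions of the branch sets of row $a$ and of column $b$. These sets are connected. Choose one position in each branch set $R_a\cap C_b$ and call it the \emph{cell} $(a,b)$.

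Choose letters that require agreement on the first coordinate along the edges inside each $R_a$, and on the second coordinate along the edges inside each $C_b$, and no other agreement. Put a relation $\rho_{ab}$ on the cell $(a,b)$, with $\rho_{aa}$ contained in the equality relation, and put $D^2$ elsewhere. Then $A_*$ accepts iff there are $z_1,\dots,z_g\in D$ with $(z_a,z_b)\in\rho_{ab}$ for all $a,b$.

\emph{A small cut.} By Lemma~\ref{lem:bal}, the positions split into two sets $V_1,V_2$, joined by at most $4(t+1)\le96(m+1)$ edges, each containing at least a third of the off-diagonal cells. Name the elements of $[g]$ as $a_i,b_i,a_i',b_i'$ $(i\in[m])$ by a uniformly random bijection. Let $\Gamma$ be the set of pairs $(i,j)$ such that the cell $(a_i,b_j)$ is in $V_1$ and the cell $(a_i',b_j')$ is in $V_2$.

For fixed $(i,j)$, the first event has probability at least $1/3$. At most $4(g-1)$ off-diagonal cells involve $a_i$ or $b_j$. So, given $a_i$ and $b_j$, the second event has probability at least $1/3-4/g$, which is at least $1/4$ for $m\ge12$. We may thus fix a naming with $|\Gamma|\ge m^2/12$.

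\emph{The words.} We impose the following fixed constraints.
\begin{itemize}
\item The sequences $z_{a_1}\cdots z_{a_m}$ and $z_{b_1}\cdots z_{b_m}$ belong to $0^*12^*$. This uses diagonal cells for the two ends, and the relation $\{00,01,12,22\}$ on the cells $(a_i,a_{i+1})$ and $(b_i,b_{i+1})$.
\item The cells $(a_i,a_i')$ and $(b_i,b_i')$ carry the equality relation.
\item For $(i,j)\notin\Gamma$, the cell $(a_i,b_j)$ forbids the pair $(1,1)$.
\end{itemize}
For $X,Y\subseteq\Gamma$, the word $\omega(X,Y)$ also forbids $(1,1)$ on the cells $(a_i,b_j)$ with $(i,j)\in X$, and on the cells $(a_i',b_j')$ with $(i,j)\in Y$. There are no further constraints. A solution amounts to a choice of one pair in $\Gamma\setminus(X\cup Y)$. So $A_*$ accepts $\omega(X,Y)$ iff $X\cup Y\ne\Gamma$. The letters in $V_1$ depend only on $X$, and those in $V_2$ only on $Y$.

\emph{Cut and paste.} For each $X\subseteq\Gamma$, fix an accepting run of $B$ on $\omega(X,\Gamma\setminus X)$. For large $t$ we have $2^{m^2/12}>n^{96(m+1)}$. So the runs for two distinct sets $X,X'$ agree on all edges between $V_1$ and $V_2$. Say $X'\not\subseteq X$. Following the first run on $V_1$ and the second on $V_2$ gives an accepting run of $B$ on $\omega(X,\Gamma\setminus X')$. But $A_*$ also accepts this word, a contradiction.
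\end{proof}

\section{Logical characterization}\label{sec:logic}

We consider MSO over positions, with the letter predicates and the relations $<$, $M_1$ and $M_2$. A set of words on structures of a class $\CC$ is \emph{regular over $\CC$} if some \tnwa{} accepts exactly these words among all words on structures of $\CC$.

\begin{theorem}\label{thm:main}
For every class $\CC$ of wave structures, the following are equivalent, where items 2--4 range over all finite alphabets.
\begin{enumerate}
\item $\CC$ has bounded treewidth.
\item Every \tnwa{} is equivalent over $\CC$ to a deterministic one.
\item The languages regular over $\CC$ are closed under complementation relative to $\CC$.
\item The languages regular over $\CC$ are exactly the MSO-definable sets of words on structures of $\CC$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:tw} gives $1\Rightarrow2$. Exchanging final and non-final states gives $2\Rightarrow3$. Theorem~\ref{thm:neg} gives $3\Rightarrow1$. The implication $4\Rightarrow3$ holds because MSO has negation.

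For $3\Rightarrow4$, the existence of an accepting run is expressible in MSO. Conversely, translate formulas into automata by the usual induction, encoding free variables in the letters~\cite{AM09,FMR22}. Atomic formulas are recognized directly. Disjunction is handled by disjoint union, existential quantification by projecting letters, and negation by item 3. None of these operations changes the underlying structure, so the induction is valid over $\CC$.
\end{proof}

By Theorem~\ref{thm:k}, all four properties hold for $k$-wave words, for every $k$.

\section{Conclusion}

For wave structures, bounded treewidth is the exact condition for determinization. The restriction to waves cannot be dropped from Theorem~\ref{thm:tw}, as a variant of the example in~\cite{LMP07} shows. On $[3m]$, take the arches $(i,2m+1-i)\in M_1$ and $(i,3m+1-i)\in M_2$ for $i\in[m]$. These structures have bounded treewidth. A \tnwa{} can check that the second and third blocks of $m$ letters differ, by guessing a position of the first block. A deterministic one cannot, since only its linear state carries information from the second block to the third.

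We leave two questions open. The first is the best constant in the exponent $O(t)$ of Theorem~\ref{thm:tw}. The second is to characterize the classes of arbitrary structures over which determinization is possible. By Theorem~\ref{thm:neg}, all of them have bounded treewidth.

\end{document}
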